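\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Positive curvature and Maurer's theorem]{Positively curved triangle-square complexes and Maurer's theorem for root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is thick if any two vertices at distance two lie in an induced square. We show that Maurer's positioning condition passes from local to global in every thick graph with simply connected triangle-square complex. If such a graph has a vertex of finite degree, then it is the graph of a convex polytope, and it obeys sharp bounds on diameter and size. We deduce a local characterization of the basis graphs of all minuscule Coxeter matroids of types $A$, $D$, and $E$. This contains the known characterizations for even $\Delta$--matroids and covers the types $E_6$ and $E_7$. Finally, if all $2$--intervals are hyperoctahedra or pyramids over them, in any dimension, then no condition on links is needed: the root system is forced by the metric.
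\end{abstract}

\maketitle

\section{Introduction}

The basis graph of a matroid has the bases as vertices, two of them being adjacent when they differ by one exchange. Its metric has two basic properties. Call an induced $4$--cycle a \emph{square}. A graph is \emph{thick} if any two vertices at distance $2$ are opposite in some square. It satisfies the \emph{positioning condition} if
\begin{equation}\label{e:pc}
d(v,u_1)+d(v,u_3)=d(v,u_2)+d(v,u_4)
\end{equation}
for every square $u_1u_2u_3u_4$ and every vertex $v$. We call a connected thick graph satisfying the positioning condition a \emph{Maurer graph}. The \emph{local positioning condition} asks for \eqref{e:pc} only when $d(v,u_1)\le 2$ and $d(v,u_3)\le 2$.

Maurer \cite{Mau} characterized the basis graphs of matroids among these graphs by conditions on $2$--intervals and on links, and Chepoi \cite{Che} did the same for even $\Delta$--matroids. Let $X(G)$ be the \emph{triangle-square complex} of $G$, obtained by filling all triangles and squares. Chalopin, Chepoi, and Osajda \cite{CCO} proved that in both theorems the positioning condition can be traded for its local version together with simple connectivity of $X(G)$. For matroids they also removed the link condition, as Maurer had conjectured. Since their local conditions force finiteness, they proposed to regard them as a form of positive curvature.

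Two questions arise. Is there a theory of this curvature which does not depend on matroids? And which spaces have it? In \cite{CCO} the $2$--intervals are taken from a fixed finite list, and finiteness is obtained by encoding vertices as bases. On the other hand, the much larger class of meshed graphs has no local-to-global characterization at all \cite{CCHO}.

Our first result shows that thickness is the only hypothesis needed. In analogy with the Killing--Hopf theorem, it describes all graphs satisfying the local conditions as quotients of simply connected models. No finiteness is assumed.

\begin{theorem}\label{t:local}
For a connected graph $G$ the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is thick and satisfies the local positioning condition;
\item $G\cong H/\Gamma$, where $H$ is a Maurer graph and $\Gamma$ is a group of automorphisms of $H$ with $d(x,\gamma x)\ge7$ for all vertices $x$ and all $\gamma\ne1$.
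\end{enumerate}
In this case $X(H)$ is the universal cover of $X(G)$. In particular, $G$ is a Maurer graph if and only if it satisfies \textup{(i)} and $X(G)$ is simply connected.
\end{theorem}

The models come from root systems. Let $\Phi$ be a finite simply laced root system with Weyl group $W$, and let $\lambda$ be a minuscule weight. A \emph{minuscule Coxeter matroid} is a nonempty set $M\subseteq W\lambda$ such that all edges of $\conv M$ are parallel to roots. Its \emph{basis graph} is the $1$--skeleton of $\conv M$. Matroids and even $\Delta$--matroids are the cases where $\conv W\lambda$ is a hypersimplex or a halved cube \cite{GGMS,BGW}. We say that a vertex satisfies the \emph{ADE link condition} if its link is finite and each component of the link is a line graph, an induced subgraph of a hyperoctahedron, or an induced subgraph of the Schl\"afli graph.

\begin{theorem}\label{t:ade}
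For a connected graph $G$ the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is the basis graph of a minuscule Coxeter matroid;
\item $G$ is a thick isometric subgraph of a finite Cartesian product of halved cubes, hyperoctahedra, and Gosset graphs;
\item $X(G)$ is simply connected, $G$ is thick and satisfies the local positioning condition, and some vertex satisfies the ADE link condition.
\end{enumerate}
Such a graph is a Cartesian product of basis graphs of even $\Delta$--matroids and of thick isometric subgraphs of hyperoctahedra and of the Gosset graph.
\end{theorem}

Here the root system is put in through one link. Our next result shows that it also appears unaided. Maurer's interval condition allows three kinds of $2$--intervals: the square, the pyramid, and the octahedron. Let us continue this list in all dimensions. We say that $G$ satisfies the \emph{pyramidal interval condition} if each $2$--interval induces a hyperoctahedron $K_{m\times2}$ with $m\ge2$, or a cone over one.

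\begin{theorem}\label{t:link}
Let $G$ be a connected graph with a vertex of finite degree, satisfying the pyramidal interval and the local positioning conditions. Then the $1$--skeleton of the universal cover of $X(G)$ is the basis graph of a minuscule Coxeter matroid.
\end{theorem}

The conclusion fails if two cone points are allowed; see Section~\ref{s:ex}. Without cone points we obtain a complete list.

\begin{corollary}\label{c:list}
Let $G$ be a connected graph with a vertex of finite degree, satisfying the local positioning condition, whose $2$--intervals are hyperoctahedra. Then the $1$--skeleton of the universal cover of $X(G)$ is a Cartesian product of Johnson graphs, halved cubes, hyperoctahedra, Schl\"afli graphs, and Gosset graphs.
\end{corollary}

There are Maurer graphs which do not come from any finite root system. Nevertheless, they all obey analogues of the sphere theorem and of the theorems of Myers, Bishop, and Cheng.

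\begin{theorem}\label{t:sphere}
Let $G$ be a Maurer graph with a vertex of finite degree $n$. Then $G$ is the $1$--skeleton of a convex polytope of dimension at most $n$ whose $2$--faces are triangles and parallelograms. Moreover, $G$ has diameter at most $n$ and at most $2^n$ vertices. Each of these two bounds is attained if and only if $G$ is the $n$--cube.
\end{theorem}

Together with Theorem~\ref{t:local}, this gives the following at once.

\begin{corollary}\label{c:pi}
If a connected thick graph $G$ satisfies the local positioning condition and has a vertex of finite degree $n$, then $|\pi_1(X(G))|\cdot|V(G)|\le2^n$.
\end{corollary}

The universal cover is built in \cite{CCO} one sphere at a time. We proceed differently. The distance matrix of each unit ball defines a bilinear space, and we show that these spaces form a flat bundle over $X(G)$. A trivialization of the bundle then computes all distances. The bilinear form need not be of Euclidean type.

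Several earlier results are close to ours. For triangle-free graphs, Theorem~\ref{t:local} is essentially the theorem on rectagraphs covered by cubes \cite[Section~4.3]{BCN}. The idea of representing edges by roots is due to Neumaier \cite{Neu} and Terwilliger \cite{Ter}. Terwilliger and Deza \cite{TD} identified the isometric subgraphs of the products in Theorem~\ref{t:ade}(ii) with the finite hypermetric graphs. The graphs of Corollary~\ref{c:list} were characterized by the existence of global reflections in \cite{Mun}, and the antipodal ones among them by a condition on all intervals in \cite{KMS}. Calvert, Dermenjian, Fink, and Smith \cite{CDFS} study minuscule Coxeter matroids, including the exceptional ones, as subsets of a given orbit. Ding and Kim \cite{DK} derive homotopy theorems from basis polytopes, while Theorem~\ref{t:sphere} constructs the polytope from the graph.

\medskip
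\noindent{\bf Article's structure.} Section~\ref{s:pre} introduces affine functions on graphs and recalls the minuscule orbits. Theorems~\ref{t:local}--\ref{t:sphere} are proved, in this order, in Sections~\ref{s:local}--\ref{s:sphere}. Section~\ref{s:ex} contains examples showing the limits of the results.

\section{Preliminaries}\label{s:pre}

\subsection{Graphs}
Graphs are simple and may be infinite. We write $x\sim y$ for adjacency, $N(v)$ for the set of neighbors of $v$, and $B_r(v)$ for the ball of radius $r$ around $v$. The \emph{link} of $v$ is the graph induced on $N(v)$. The \emph{interval} $I(x,y)$ is the union of all geodesics from $x$ to $y$; it is a \emph{$2$--interval} if $d(x,y)=2$. The \emph{hyperoctahedron} $K_{m\times 2}$ is $K_{2m}$ minus a perfect matching. A \emph{claw} is an induced $K_{1,3}$. We abbreviate the local positioning condition to (LPC).

\begin{lemma}\label{l:antipode}
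If $G$ satisfies \textup{(LPC)}, then each vertex of a $2$--interval is non-adjacent to at most one other vertex of that interval.
\end{lemma}

\begin{proof}
This is clear for the two ends of $I(x,y)$. Suppose that a common neighbor $c$ of $x,y$ is non-adjacent to two other common neighbors $a,a'$. Then (LPC) for the square $xcya$ gives $d(a',c)+d(a',a)=2$, although this sum is at least $3$.
\end{proof}

When this other vertex exists, we call it the \emph{antipode}. Thus the pyramidal interval condition says that in each $2$--interval at most one vertex lacks an antipode.

\begin{remark}
In \cite{CCO}, equality \eqref{e:pc} is required only when $d(v,u_1)=d(v,u_3)=2$. Given this, (LPC) can fail only for a vertex $v$ adjacent to exactly three vertices of the square. That cannot happen if the $2$--intervals are induced subgraphs of hyperoctahedra, as is assumed throughout \cite{CCO}. So the two versions agree there.
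\end{remark}

\subsection{Affine functions}
A function $f\colon V(G)\to\mathbb R$ is \emph{affine} if $f(u_1)+f(u_3)=f(u_2)+f(u_4)$ for each square $u_1u_2u_3u_4$. The positioning condition says that all functions $d(v,\cdot)$ are affine.

\begin{lemma}\label{l:affine}
Let $v$ be a vertex of a connected thick graph $G$.
\begin{enumerate}[(a)]
\item For each vertex $x$ there are integers $n_a(x)$, $a\in B_1(v)$, almost all zero and with sum $1$, such that $f(x)=\sum_a n_a(x)f(a)$ for all affine functions $f$.
\item An affine function which agrees with $d(v,\cdot)$ on $B_1(v)$ agrees with it everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d(v,x)=k\ge2$. Choose $y\in I(v,x)$ at distance $2$ from $x$, and a square $yaxb$. Then $d(v,y)=k-2$, $d(v,a)=d(v,b)=k-1$, and $f(x)=f(a)+f(b)-f(y)$. Both assertions follow by induction on $k$.
\end{proof}

\begin{lemma}\label{l:concave}
Let $f$ be an affine function on a finite connected thick graph, and let $x\ne y$. Then $x$ has a neighbor $c\in I(x,y)$ with
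\[
f(c)-f(x)\ge\frac{f(y)-f(x)}{d(x,y)}.
\]
Consequently, the vertices maximizing $f$ induce a thick isometric subgraph.
\end{lemma}

\begin{proof}
Take a geodesic $x=x_0,\dots,x_k=y$ maximizing $\sum f(x_i)$. For $0<i<k$ there is a square $x_{i-1}ax_{i+1}b$, and $f(a),f(b)\le f(x_i)$ by maximality. Hence $f(x_{i-1})+f(x_{i+1})\le2f(x_i)$. So the increments of $f$ along the geodesic do not increase, and we can take $c=x_1$. If $x$ and $y$ maximize $f$, then so does $c$. If also $xayb$ is a square, then so do $a$ and $b$.
\end{proof}

\subsection{Minuscule orbits}\label{s:orbits}
All our root systems $\Phi$ are finite and simply laced, possibly reducible, with $(\alpha,\alpha)=2$ for each root. Let $Q$ be the root lattice. A vector $\lambda$ is \emph{minuscule} if $(\lambda,\alpha)\in\{0,\pm1\}$ for all $\alpha\in\Phi$. Our definition of a Coxeter matroid is equivalent to the usual one by the Gelfand--Serganova theorem \cite[Theorem~6.3.1]{BGW}.

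The whole orbit $W\lambda$ is a Coxeter matroid. We call its basis graph a \emph{minuscule graph}. By the classification of minuscule weights (see \cite{Gre}), the minuscule graphs are the Cartesian products of the following graphs.
\begin{center}
\begin{tabular}{lll}
type & graph & link\\ \hline
$A_{m-1}$ & Johnson graph $J(m,k)$ & line graph of $K_{k,m-k}$\\
$D_m$ & halved $m$--cube & line graph of $K_m$\\
$D_m$ & $K_{m\times2}$ & $K_{(m-1)\times2}$\\
$E_6$ & Schl\"afli graph & halved $5$--cube\\
$E_7$ & Gosset graph & Schl\"afli graph
\end{tabular}
\end{center}
A link in a product is the disjoint union of links in the factors. So every vertex of a minuscule graph, or of an induced subgraph of one, satisfies the ADE link condition.

We use the standard model of the Schl\"afli graph. Its vertices are the ten vectors $\pm e_1,\dots,\pm e_5$, the sixteen sign vectors $\varepsilon\in\{\pm\}^5$ with an even number of minus signs, and a vertex $\infty$. The vectors $\pm e_i$ induce $K_{5\times2}$, with $e_i\nsim-e_i$. A sign vector $\varepsilon$ is adjacent to $\infty$, to the five vertices $\varepsilon_ie_i$, and to the sign vectors differing from it in two places. There are no other edges.

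We also need the well-known equality
\begin{equation}\label{e:orbit}
W\lambda=\{\mu\in\lambda+Q:\|\mu\|=\|\lambda\|\}.
\end{equation}
To see it, write $\mu-\lambda=\sum\alpha_i$ with as few roots as possible. Then $(\alpha_i,\alpha_j)\ge0$, and
\[
\|\mu\|^2-\|\lambda\|^2=2\sum_i\big((\lambda,\alpha_i)+1\big)+2\sum_{i<j}(\alpha_i,\alpha_j).
\]
If this vanishes, then the $\alpha_i$ are orthogonal and $(\lambda,\alpha_i)=-1$. So the product of the reflections in the $\alpha_i$ maps $\lambda$ to $\mu$.

\section{Proof of Theorem \ref{t:local}}\label{s:local}

In the first three subsections, $G$ is a connected thick graph satisfying (LPC).

\subsection{The local spaces}
For a vertex $v$, take the real vector space with basis $B_1(v)$ and the symmetric bilinear form $\langle x,y\rangle=d(x,y)$. Let $U_v$ be its quotient by the radical, and let $[x]_v$ be the class of $x\in B_1(v)$.

If $d(v,x)=2$, choose a square $vaxb$ and put $[x]_v=[a]_v+[b]_v-[v]_v$. Every $z\in B_1(v)$ is within distance $2$ of $a$ and $b$. Hence (LPC) gives
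\begin{equation}\label{e:germ}
\langle[x]_v,[z]_v\rangle=d(x,z)\qquad\text{for }x\in B_2(v),\ z\in B_1(v).
\end{equation}
Since the form on $U_v$ is nondegenerate, $[x]_v$ does not depend on the square. For $x,z\in B_2(v)$ put $\delta_v(x,z)=\langle[x]_v,[z]_v\rangle$. Call a vertex $w$ a \emph{shortcut} for $x,z$ if $d(x,w)+d(w,z)\le3$.

\begin{lemma}\label{l:delta}
Let $x,z\in B_2(v)$. If $d(x,z)\le2$, or if $B_1(v)$ contains a shortcut for $x,z$, then $\delta_v(x,z)=d(x,z)$. Otherwise $\delta_v(x,z)=4$.
\end{lemma}

\begin{proof}
If $x$ or $z$ lies in $B_1(v)$, then $v$ is a shortcut and \eqref{e:germ} applies. So let $d(v,x)=d(v,z)=2$. For a square $vszt$, we get from \eqref{e:germ} that
\[
\delta_v(x,z)=d(x,s)+d(x,t)-2.
\]
If $d(x,z)\le2$, this equals $d(x,z)$ by (LPC). Suppose that $d(x,z)\ge3$. Then $d(x,s),d(x,t)\in\{2,3\}$, and by (LPC) they are not both $2$. If $B_1(v)$ contains no shortcut, both are $3$, and $\delta_v(x,z)=4$.

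Finally, let $w\in B_1(v)$ be a shortcut. Then $d(x,z)=3$ and $w\ne x,z$. By symmetry we may assume that $w\sim x$ and $d(w,z)=2$. In particular $w\notin\{v,s,t\}$. By (LPC), $d(w,s)+d(w,t)=3$, so $w$ is adjacent to $s$ or $t$. Thus one of $d(x,s),d(x,t)$ is $2$, and $\delta_v(x,z)=3$.
\end{proof}

\subsection{The flat connection}

\begin{lemma}\label{l:transport}
For each edge $uv$ there is an isometry $T_{uv}\colon U_u\to U_v$, with inverse $T_{vu}$, such that $T_{uv}[x]_u=[x]_v$ for all $x\in B_2(u)\cap B_2(v)$.
\end{lemma}

\begin{proof}
For $x\in B_1(u)$ and $z\in B_1(v)$ we have $\delta_v(x,z)=d(x,z)=\delta_u(x,z)$ by \eqref{e:germ}. Therefore the assignment $[x]_u\mapsto[x]_v$, $x\in B_1(u)$, gives a well-defined linear map $T_{uv}$, and
\begin{equation}\label{e:adjoint}
\langle T_{uv}\xi,[z]_v\rangle=\langle\xi,[z]_u\rangle\qquad\text{for }\xi\in U_u,\ z\in B_1(v).
\end{equation}
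Let $x\in B_2(u)\cap B_2(v)$ and $z\in B_1(v)$. Then $v$ is a shortcut for $x,z$, so $\delta_u(x,z)=d(x,z)$. Now \eqref{e:germ} and \eqref{e:adjoint} give $T_{uv}[x]_u=[x]_v$. It follows that $T_{uv}$ and $T_{vu}$ are mutually inverse. They are adjoint by \eqref{e:adjoint}, so they are isometries.
\end{proof}

\begin{proposition}\label{p:flat}
The composition of the maps $T_{uv}$ around a triangle or a square is the identity.
\end{proposition}

\begin{proof}
If $u$ lies in a triangle, then each $x\in B_1(u)$ is within distance $2$ of its three vertices, and Lemma~\ref{l:transport} applies.

Let $vawb$ be a square, $x\in B_1(v)$, and $z\in B_1(w)$. Then
\[
\langle T_{aw}T_{va}[x]_v,[z]_w\rangle=\delta_a(x,z),
\]
and similarly for $b$. So we must prove that $\delta_a(x,z)=\delta_b(x,z)$. By Lemma~\ref{l:delta} this holds if $d(x,z)\le2$, or if $v$ or $w$ is a shortcut for $x,z$. Thus we assume that $d(x,z)\ge3$ and $d(x,w)=d(z,v)=3$. By the same lemma and symmetry, it suffices to show that if $B_1(a)$ contains a shortcut $p$, then $B_1(b)$ contains one too.

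Neither $x$ nor $z$ lies in $B_1(a)$, so $p\ne x,z$. Exchanging $(x,v)$ with $(z,w)$ if necessary, we have $p\sim x$ and $d(p,z)=2$. Then $d(p,w)=2$, and there is a square $pewe'$. By (LPC), $d(z,e)+d(z,e')=3$, so we may assume that $d(z,e)\le1$. Since $d(x,e)\le2$, the vertex $e$ is a shortcut. If $e\in B_1(b)$, we are done.

Otherwise $d(b,e)=2$, and there is a square $bgeh$. Both $x$ and $z$ are within distance $2$ of $b$ and of $e$. Applying (LPC) twice, we obtain
\begin{align*}
&d(x,g)+d(z,g)+d(x,h)+d(z,h)\\
&\qquad=d(x,b)+d(z,b)+d(x,e)+d(z,e)\le7.
\end{align*}
Hence $g$ or $h$ is a shortcut.
\end{proof}

\subsection{The universal cover}
Let $\wt G$ be the $1$--skeleton of the universal cover of $X(G)$. We denote the image of a vertex $\wt x$ in $G$ by $x$.

Suppose that $\wt x,\wt v$ are at distance $2$, with a common neighbor $\wt u$. Then $x\ne v$, and $x\nsim v$ since triangles lift. So $d(x,v)=2$. In particular, squares of $\wt G$ project to squares, and the universal cover is $X(\wt G)$. Take a square $vaxb$. By Lemma~\ref{l:antipode}, either $u\in\{a,b\}$ or $u\sim a,b$. In both cases the paths $vux$, $vax$, $vbx$ are homotopic in $X(G)$. So the square lifts to a square containing $\wt v$ and $\wt x$, and $\wt G$ is thick.

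Attach a copy of $U_v$ to each vertex $\wt v$. By Proposition~\ref{p:flat} and simple connectivity, the maps $T_{uv}$ identify all these copies with a single space $U$. Let $\varphi(\wt v)\in U$ be the vector $[v]_v$ of the copy at $\wt v$. If $d(\wt x,\wt v)\le2$, then Lemma~\ref{l:transport} shows that $\varphi(\wt x)$ is the vector $[x]_v$ of that copy. Hence $\varphi(\wt v)+\varphi(\wt x)=\varphi(\wt a)+\varphi(\wt b)$ for each square $\wt v\wt a\wt x\wt b$. Thus $\langle\varphi(\wt x),\varphi(\cdot)\rangle$ is an affine function on $\wt G$. It agrees with $d(\wt x,\cdot)$ on $B_1(\wt x)$, so Lemma~\ref{l:affine}(b) yields
\begin{equation}\label{e:global}
d(\wt x,\wt z)=\langle\varphi(\wt x),\varphi(\wt z)\rangle\qquad\text{for all }\wt x,\wt z.
\end{equation}
Therefore all distance functions are affine, and $\wt G$ is a Maurer graph.

We now bound the displacement of deck transformations. Suppose that $d(\wt x,\wt z)\le4$ and $d(x,z)\le2$. Choose $\wt v$ within distance $2$ of $\wt x$ and $\wt z$. By \eqref{e:global} and Lemma~\ref{l:delta},
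\begin{equation}\label{e:short}
d(\wt x,\wt z)=\delta_v(x,z)=d(x,z).
\end{equation}
Let $\wt x,\wt x'$ be lifts of one vertex with $d(\wt x,\wt x')\le6$. Pick $\wt z$ with $d(\wt x,\wt z)\le4$ and $d(\wt z,\wt x')\le2$. By \eqref{e:short}, $d(\wt x,\wt z)\le2$. So $d(\wt x,\wt x')\le4$, and a second use of \eqref{e:short} gives $\wt x=\wt x'$. This proves (i)$\Rightarrow$(ii).

If $G$ is itself a Maurer graph, then $\wt z\mapsto d(x,z)$ is affine on $\wt G$. By Lemma~\ref{l:affine}(b) it equals $d(\wt x,\cdot)$, so the covering is injective. Thus the triangle-square complex of every Maurer graph is simply connected.

\subsection{Quotients}
Assume (ii). Closed walks of length at most $6$ in $G$ lift to closed walks in $H$. Also $d(x,\gamma y)\ge7-d(x,y)$ for $\gamma\ne1$. So the projection preserves distances that are at most $3$, and it sends pairs at distance $4$ to pairs at distance at least $3$. Consequently triangles, squares, links, and $2$--intervals project and lift isomorphically. Hence $G$ is thick and $X(H)\to X(G)$ is a covering. It is universal by the previous paragraph.

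Let $v$ be within distance $2$ of the vertices $u_1,u_3$ of a square in $G$. Lift the square, and lift $v$ within distance $2$ of the lift of $u_1$. Its distance to the lift of $u_3$ is at most $4$, hence at most $2$. All four distances in \eqref{e:pc} are then at most $3$ in $H$, and they are preserved by the projection. So $G$ satisfies (LPC), and Theorem~\ref{t:local} is proved. \qed

\section{Proof of Theorem \ref{t:ade}}\label{s:ade}

For points $x,y$ of a minuscule orbit $W\lambda$, put
\[
D(x,y)=\tfrac12\|x-y\|^2=\|\lambda\|^2-(x,y).
\]
If $D(x,y)=D(a,b)=2$ and the other four values of $D$ on $x,a,y,b$ are $1$, then expanding $\|x+y-a-b\|^2$ gives
\begin{equation}\label{e:par}
x+y=a+b.
\end{equation}

\begin{lemma}\label{l:basis}
The basis graph of a Coxeter matroid $M\subseteq W\lambda$ is a Maurer graph with distance function $D$.
\end{lemma}

\begin{proof}
If $x$ and $x+t\alpha$ are adjacent, with $\alpha\in\Phi$ and $t>0$, then equality of their norms gives $t=-(x,\alpha)=1$. So $D(\cdot,z)$ changes by $0$ or $\pm1$ along each edge. For $z\in M$, the linear function $(\cdot,z)$ has its unique maximum on $\conv M$ at $z$. Hence at each vertex $x\ne z$ some edge decreases $D(\cdot,z)$. Thus $d=D$, and the positioning condition follows from \eqref{e:par}.

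Let $d(x,y)=2$ and $c=(x+y)/2$. The interval $I(x,y)$ is the vertex set of the face of $\conv M$ maximizing $(\cdot,c)$. For $a,b\in I(x,y)$ one computes $(a-c,b-c)=1-D(a,b)$. If the common neighbors $a$ of $x,y$ were pairwise adjacent, the vectors $a-c$ would be orthonormal and orthogonal to $x-y$. The face would be a simplex and $xy$ an edge, a contradiction. So the graph is thick.
\end{proof}

\begin{proposition}\label{p:embed}
Let $G$ be a Maurer graph. Suppose that the link of some vertex $v$ is isomorphic to an induced subgraph of a link in the graph of $W\lambda$. Then $G$ is the basis graph of a Coxeter matroid $M\subseteq W\lambda$.
\end{proposition}

\begin{proof}
By hypothesis and Lemma~\ref{l:basis}, there is a map $\psi\colon B_1(v)\to W\lambda$ with $D(\psi a,\psi b)=d(a,b)$. Extend it by $\psi x=\sum_a n_a(x)\psi a$, with the integers of Lemma~\ref{l:affine}(a). Then $\psi x\in\lambda+Q$. Since $d$ is affine in each variable,
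\[
(\psi x,\psi y)=\sum_{a,b}n_a(x)n_b(y)\big(\|\lambda\|^2-d(a,b)\big)=\|\lambda\|^2-d(x,y).
\]
Taking $x=y$ and using \eqref{e:orbit}, we get $\psi x\in W\lambda$. So $D(\psi x,\psi y)=d(x,y)$. In particular, $\psi$ is injective and $G$ is finite.

Let $M$ be the image of $\psi$. By \eqref{e:par}, linear functions pull back to affine functions on $G$. Since $M$ lies on a sphere, the ends of an edge of $\conv M$ are the only two maximizers in $M$ of some linear function. By Lemma~\ref{l:concave} they are adjacent in $G$. They are then adjacent in the graph of $W\lambda$, so they differ by a root. Thus $M$ is a Coxeter matroid, and its basis graph is $G$ by Lemma~\ref{l:basis}.
\end{proof}

\begin{lemma}\label{l:product}
If $\Phi$ is the orthogonal union of $\Phi_1$ and $\Phi_2$, then every Coxeter matroid $M\subseteq W\lambda$ is a product of Coxeter matroids for $\Phi_1$ and $\Phi_2$.
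\end{lemma}

\begin{proof}
Write $x=x_1+x_2$ for the orthogonal decomposition. Given $y,z\in M$, let $x\in M$ maximize $(x_1,y_1)+(x_2,z_2)$. Each edge at $x$ changes only one of the two terms. So $x$ is a local, hence global, maximizer of each term on $\conv M$. This forces $x=y_1+z_2$. Thus $M$ is the product of its two projections, and their edges are parallel to edges of $\conv M$.
\end{proof}

We can now prove Theorem~\ref{t:ade}. Under (i) or (ii), Lemma~\ref{l:basis} shows that $G$ is a thick isometric subgraph of a minuscule graph. So $G$ is a Maurer graph satisfying the ADE link condition, and (iii) follows from Theorem~\ref{t:local}.

Conversely, assume (iii). By Theorem~\ref{t:local}, $G$ is a Maurer graph. For each component of the given link, choose a halved cube, a hyperoctahedron, or a Gosset graph whose link contains it as an induced subgraph. Applying Proposition~\ref{p:embed} to the product of these graphs gives (i) and (ii). The last assertion follows from Lemma~\ref{l:product}. \qed

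\begin{remark}
Taking a Johnson graph or a halved cube in Proposition~\ref{p:embed} gives the characterizations in \cite[Theorem~2.1]{Mau} and \cite{Che}, with their interval conditions weakened to thickness.
\end{remark}

\section{Proof of Theorem \ref{t:link}}\label{s:link}

Passing to the universal cover preserves links and $2$--intervals. By Theorems~\ref{t:local} and~\ref{t:ade}, it is therefore enough to prove the following.

\begin{proposition}\label{p:link}
In a Maurer graph $G$ satisfying the pyramidal interval condition, every vertex $v$ of finite degree satisfies the ADE link condition.
\end{proposition}

Fix a component $L$ of the link of $v$. Distances are taken in $G$, so they are at most $2$ on $L$. Complete graphs are line graphs, so we assume that $L$ is not complete.

\begin{lemma}\label{l:claw}
The graph $L$ has no claw.
\end{lemma}

\begin{proof}
Suppose that $u$ is the center of a claw with leaves $x,y,z$. Both $u$ and $v$ lie in $I(x,y)$, so one of them has an antipode there. Call this vertex $s$, its antipode $s'$, and the other vertex $t$. Then $z\sim t\sim s'$, and
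\[
4=d(z,x)+d(z,y)=d(z,s)+d(z,s')\le3.\qedhere
\]
\end{proof}

For distinct non-adjacent $x,y\in L$, define the \emph{block} $B(x,y)=I(x,y)\cap L$. If a vertex of the block has an antipode in $I(x,y)$, then this antipode is adjacent to $v$ and also lies in the block. So a block splits into \emph{axes}: antipodal pairs, which we call \emph{full} axes, and at most one singleton. Vertices on different axes are adjacent. The number of axes is the size of a largest clique in the block.

Let $k$ be the largest number of axes in a block, and let $B=B(x,y)$ be any block with $k$ axes. For $z\in L\setminus B$, the sum $d(z,a)+d(z,b)$ is the same for all full axes $\{a,b\}$, and it is $3$ or $4$. If it is $3$, we call $z$ a \emph{spinor}. Then $z$ has exactly one neighbor on each full axis. If it is $4$, we call $z$ \emph{remote}. Then $z$ has no neighbor in $B$, since a neighbor would be the center of a claw with leaves $x,y,z$.

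For a spinor $z$ and an axis $i$, let $z_i^+$ and $z_i^-$ be the neighbor and the non-neighbor of $z$ on that axis. On a singleton axis exactly one of them exists. We call $z$ \emph{positive} if $z_i^+$ exists for all $i$. For spinors $z,z'$, let $\Delta(z,z')$ be the set of axes on which their neighborhoods differ.

\begin{lemma}\label{l:two}
Two distinct spinors with two common neighbors in $B$ are adjacent.
\end{lemma}

\begin{proof}
Let $z_i^+,z_j^+$ be common neighbors of $z$ and $z'$. One of the axes, say $i$, is full. If $z\nsim z'$, then $z_j^+$ is the center of a claw with leaves $z,z',z_i^-$.
\end{proof}

Suppose that $z_i^-$ exists. The block $B(z,z_i^-)$ contains all the existing vertices $z_j^+$ with $j\ne i$, and \emph{at most one of them lacks an antipode there}. If $z_j^+$ has one, we denote it by $z^{ij}$ and call it a \emph{flip} of $z$. For every vertex $u$,
\begin{equation}\label{e:flip}
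d(u,z^{ij})=d(u,z)+d(u,z_i^-)-d(u,z_j^+).
\end{equation}
Taking $u\in B$, we see that $z^{ij}$ is a spinor with $\Delta(z,z^{ij})=\{i,j\}$. Taking $u$ remote, we see that flips preserve distances to remote vertices. Finally, let $u=z'$ be a spinor. The difference $d(z',z_i^-)-d(z',z_j^+)$ is $1$, $0$, or $-1$, according as $\Delta(z,z')$ contains none, one, or both of $i,j$. Hence flipping either spinor preserves
\[
\kappa(z,z')=2d(z,z')-|\Delta(z,z')|.
\]

\begin{lemma}\label{l:spin}
Let $z,z'$ be spinors. If $k\ge3$, then $|\Delta(z,z')|$ is even. If $k\ge4$, then $|\Delta(z,z')|=2d(z,z')$, and $z,z'$ have the same remote neighbors.
\end{lemma}

\begin{proof}
All assertions are invariant under flips. If a spinor is not positive, flip it with $i$ the singleton axis. This is possible since there are $k-1\ge2$ candidates for $j$. So we may assume that $z,z'$ are positive, and then $\Delta=\Delta(z,z')$ consists of full axes. While $|\Delta|\ge3$, we can flip $z$ with $i,j\in\Delta$. This keeps $z$ positive and decreases $|\Delta|$. So we may also assume that $|\Delta|\le2$.

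Suppose that $\Delta=\{i\}$. Then $z\sim z'$ by Lemma~\ref{l:two}. The vertices $z$, $z'$, and $z_j^+$ for $j\ne i$ form a clique of size $k+1$ in $B(z,z_i^-)$, contrary to the choice of $k$. Thus $|\Delta|$ is even.

Now let $k\ge4$. If $\Delta=\{i,j\}$, then $z\sim z'$ by Lemma~\ref{l:two}. So $z'$ lies in $B(z,z_i^-)$ and is not adjacent to $z_j^+$, which means that $z'=z^{ij}$. If $\Delta=\emptyset$, take any flip $z^{ij}$. It has $k-2\ge2$ common neighbors with $z'$ in $B$, so it is adjacent to $z'$. Hence $\kappa(z,z')=\kappa(z^{ij},z')=0$, and $z=z'$. In both cases the assertions hold.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:link}]
We distinguish three cases.

\medskip\noindent\emph{Case 1: $k\le3$.}
A triangle of $L$ is \emph{odd} if some vertex of $L$ is adjacent to an odd number of its vertices. By a theorem of van Rooij and Wilf \cite{RW}, a finite claw-free graph is a line graph if and only if it has no two odd triangles $abx$, $aby$ with $x,y$ distinct and non-adjacent.

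Suppose that $L$ has such triangles. Then $k=3$ and we can take $B=B(x,y)$. A vertex of $B$ has two neighbors in each triangle, and a remote vertex has none. So the two triangles are made odd by spinors $z$ and $z'$, respectively. Then $z$ has an odd number of neighbors in $\{a,b,x\}$, and $z'$ has an even number. Thus $|\Delta(z,z')|$ is odd, contradicting Lemma~\ref{l:spin}. Hence $L$ is a line graph.

\medskip
In the remaining cases, if there is no spinor, then $L=B$ by connectivity, and $L$ is an induced subgraph of a hyperoctahedron. So we assume that there is a spinor, and hence a positive one $z$. By Lemma~\ref{l:spin}, a remote vertex is adjacent to all spinors or to none.

\medskip\noindent\emph{Case 2: $k=4$.}
Suppose that a remote vertex $u$ is adjacent to all spinors. Take a flip $z^{ij}$ and a common neighbor $c\in B$ of $z$ and $z^{ij}$. Both spinors lie in $B(u,c)$, so one of them, say $s$, has an antipode $s'$ there. Being adjacent to $u$ and to $c$, the vertex $s'$ is a spinor. Then $|\Delta(s,s')|=4$ by Lemma~\ref{l:spin}. This is impossible, since $s$ and $s'$ agree on the axis of $c$. By connectivity, there are no remote vertices.

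\medskip\noindent\emph{Case 3: $k\ge5$.}
Take a flip $p=z^{ij}$ and a full axis $l\ne i,j$. At least two axes remain, so there is a flip $q=z^{lm}$ with $m\ne i,j$. Then $d(p,q)=2$ by Lemma~\ref{l:spin}, and $p,q$ have $k-4$ common neighbors in $B$. By Lemma~\ref{l:two}, $k=5$. Let $c$ be their common neighbor in $B$.

A remote vertex $u$ adjacent to all spinors must be the antipode of $c$ in $B(p,q)$, so there is at most one. No other remote vertex is adjacent to $u$, since it would form a claw with $u,p,q$. By connectivity, $u$ is the only possible remote vertex.

\medskip
In Cases 2 and 3 we now embed $L$ in the model of the Schl\"afli graph from Section~\ref{s:orbits}. Send $z_i^\pm$ to $\pm e_i$. Send each spinor $z'$ to the sign vector whose minus signs are in the positions $\Delta(z,z')$. Send the remote vertex, if there is one, to $\infty$. By Lemma~\ref{l:spin}, this is an isomorphism onto an induced subgraph.
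\end{proof}

\begin{proof}[Proof of Corollary \ref{c:list}]
By Theorem~\ref{t:link}, the cover is the basis graph of a Coxeter matroid $M\subseteq W\lambda$. Let $R$ be the set of roots which are differences of adjacent points of $M$. For $\alpha\in R$, the set $F=\{x\in M:(x,\alpha)=-1\}$ is the vertex set of a face, so it is connected. It contains a point $x$ with $x+\alpha\in M$. If $x'\in F$ is adjacent to $x$, then $D(x',x+\alpha)=2$. The antipode of $x$ in $I(x',x+\alpha)$ exists by hypothesis, and it is $x'+\alpha$ by \eqref{e:par}. Hence $F+\alpha\subseteq M$.

The same holds for $-\alpha$, so the reflection in $\alpha$ preserves $M$. These reflections generate the Weyl group $W'$ of a root subsystem. Since any two adjacent points of $M$ are swapped by one of them, $M$ is a single $W'$--orbit. Its basis graph is therefore a minuscule graph.
\end{proof}

\section{Proof of Theorem \ref{t:sphere}}\label{s:sphere}

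Let $v$ have degree $n$; we may assume that $n\ge1$. Let $A$ be the space of affine functions on $G$. By Lemma~\ref{l:affine}(a), $\dim A\le n+1$.

\subsection{The polytope}
For a geodesic $x_0,\dots,x_k$ with $k\ge1$, the matrix $(d(x_i,x_j))=(|i-j|)$ has determinant $(-1)^kk2^{k-1}\ne0$. So the evaluations at $x_0,\dots,x_k$ are linearly independent in $A^*$, and $k\le n$. Thus the diameter is at most $n$. Each function $d(x,\cdot)$ is determined by its values on $B_1(v)$, which lie in $\{0,\dots,n\}$. Hence $G$ is finite.

Identify each vertex with its evaluation in $A^*$, and let $P$ be the convex hull of these points. Since $A$ contains the constants, $\dim P\le n$, and the affine functions on $P$ are exactly the elements of $A$. The interval $I(x,y)$ is the set of minimizers of $d(x,\cdot)+d(y,\cdot)$, so it spans a face of $P$. Taking $d(x,y)\le1$, we see that the vertices and edges of $G$ are vertices and edges of $P$. By Lemma~\ref{l:concave}, the vertices of each face induce a connected thick subgraph of $G$. So $P$ has no other edges, and each $2$--face is bounded by a triangle or a square of $G$. A square spans a parallelogram by the definition of $A$.

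A face containing $v$ is determined by its edges at $v$, and $y$ is the unique vertex of $I(v,y)$ farthest from $v$. So the map
\begin{equation}\label{e:code}
y\longmapsto N(v)\cap I(v,y)
\end{equation}
is injective. This gives $|V(G)|\le2^n$.

\subsection{The equality cases}
The $n$--cube attains both bounds. Conversely, if the link of $v$ has no edges, then $G$ is the $n$--cube. This follows from Proposition~\ref{p:embed} and Lemma~\ref{l:product}, applied to $n$ orthogonal copies of $A_1$. We show that the link has no edges in both cases.

Suppose that $|V(G)|=2^n$. Then every subset of $N(v)$ is a value of \eqref{e:code}. By thickness, each value with at least two elements contains two non-adjacent vertices. So $N(v)$ contains no edge.

Suppose that $d(x,y)=n$. Every geodesic from $x$ to $y$ is then a basis of $A^*$, so an affine function vanishing on it is zero. Applied to $d(x,\cdot)+d(y,\cdot)-n$, this shows that $V(G)=I(x,y)$.

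Assume that an edge $ab$ has both ends at distance $k$ from $x$. Apply Lemma~\ref{l:concave} to $-d(b,\cdot)$ and the pair $a,x$. It gives a neighbor $c\in I(a,x)$ of $a$ with $d(b,c)\le1+(k-1)/k<2$. So $c\sim a,b$. Likewise there is $c'\in I(a,y)$ with $c'\sim a,b$. Then $d(c,c')=2$; take a square $cpc'q$. One of $a,b$, say $a$, differs from $p$ and $q$, and it is adjacent to both by Lemma~\ref{l:antipode}. The nonzero affine function $d(p,\cdot)-d(q,\cdot)$ then vanishes on a geodesic from $x$ to $y$ through $c,a,c'$. This contradiction shows that $G$ is bipartite, so its links have no edges. \qed

\section{Examples and limitations}\label{s:ex}

\subsection{Quotients}
The coset graph of a binary linear code of length $n$ and minimum distance at least $7$ satisfies Theorem~\ref{t:local}(ii), with $H$ the $n$--cube. These graphs attain equality in Corollary~\ref{c:pi}. Moreover, every finite group $\Gamma$ occurs there as a fundamental group. Indeed, $\Gamma$ acts freely on the complete graph $K_{|\Gamma|}$, and so it acts with displacement $7$ on the seventh Cartesian power of this graph.

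\subsection{Two cone points}
The cone over a Maurer graph of diameter at most $2$ is again a Maurer graph. Let $G_a$ be obtained from the Cartesian square of $K_a$ by coning twice, with cone points $u,v$. Each $2$--interval of $G_a$ is a square with two cone points. For $a\ge3$ the link of $v$ contains a claw, while the links of minuscule graphs are claw-free. So Theorem~\ref{t:link} does not extend to intervals with two cone points.

For $a\ge5$, the distance of $G_a$ is not even a squared Euclidean distance. Give weight $c_x=1$ to $u,v$ and weight $c_x=-2/a^2$ to the other vertices. Then $\sum c_x=0$ and $\sum c_xc_yd(x,y)=2-8/a>0$. Thus Theorems~\ref{t:local} and~\ref{t:sphere} apply to graphs with no Euclidean root representation. We do not classify the Maurer graphs which violate the ADE link condition.

\subsection{An exceptional graph with small intervals}
Chepoi's interval condition for even $\Delta$--matroids asks that the graph be thick and that its $2$--intervals be induced subgraphs of $K_{4\times2}$. He observed that his link condition cannot be dropped \cite{Che}. One might hope to replace it by the absence of claws in links, that is, of Maurer's propellers. The type $E_6$ prevents this.

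In the Schl\"afli graph, take the subgraph induced by $\pm e_1,\pm e_2,e_3,e_4$ and the eight sign vectors with $\varepsilon_3=-\varepsilon_4$. Write $\varepsilon^{ij}$ for $\varepsilon$ with the signs in positions $i,j$ changed. Up to symmetry there are four kinds of non-adjacent pairs. In the Schl\"afli graph each pair spans a $2$--interval $K_{5\times2}$. The table shows one further antipodal pair of this interval which lies in our subgraph, and one which misses it.
\begin{center}
\begin{tabular}{lll}
non-adjacent pair & present & absent\\ \hline
$e_1,\ -e_1$ & $\pm e_2$ & $\pm e_5$\\
$\varepsilon,\ -\varepsilon_1e_1$ \ ($\varepsilon_4=-$) & $\varepsilon_2e_2,\ \varepsilon^{12}$ & $-e_4,\ \varepsilon^{14}$\\
$\varepsilon,\ e_4$ \ ($\varepsilon_4=-$) & $e_3,\ \varepsilon^{34}$ & $\varepsilon_5e_5,\ \varepsilon^{45}$\\
$\varepsilon,\ (\varepsilon^{34})^{ij}$ \ ($i,j\in\{1,2,5\}$) & $\varepsilon^{34},\ \varepsilon^{ij}$ & $\varepsilon^{3i},\ \varepsilon^{4j}$
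\end{tabular}
\end{center}
So this graph on $14$ vertices is a Maurer graph satisfying Chepoi's interval condition, and its links are claw-free. But in the link of $e_3$, both triangles $\{e_2,e_4,\pm e_1\}$ are odd. This link is not a line graph, so the graph is not the basis graph of an even $\Delta$--matroid.

\end{document}
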